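# A short proof of the Massarenti–Rischter theorem on secant varieties of Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a=\lfloor r/2\rfloor$ and $b=\lfloor (n-r-1)/2\rfloor$. We write down $\binom{a+b}{a}$ points of the Grassmannian $\mathbb G(r,n)$ whose tangent spaces are linearly independent. A grading reduces their independence to the fact that two distinct lines in a vector space meet only in zero. This gives a short, self-contained proof of the non-defectivity theorem of Massarenti and Rischter in all its cases. It also replaces the exponent $\lfloor\log_2 r\rfloor$ in their bound by $\lfloor r/2\rfloor$.

## 1. Introduction

Let $V=\mathbb C^{n+1}$, and let $\mathbb G(r,n)\subset\mathbb P(\bigwedge^{r+1}V)$ be the Grassmannian of $(r+1)$-dimensional subspaces of $V$. Its affine cone has dimension
$$D=(r+1)(n-r)+1.$$
The secant variety $\operatorname{Sec}_h\mathbb G(r,n)$ is the closure of the union of the linear spans of $h$ points of $\mathbb G(r,n)$. Counting parameters gives
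$$\dim \operatorname{Sec}_h\mathbb G(r,n)\le \min\left\{hD,\tbinom{n+1}{r+1}\right\}-1 .$$
The Grassmannian is *$h$-defective* if this inequality is strict.

### The theorem

Fix an integer $\alpha\ge2$. For $k\ge -1$ write
$$k+1=2^{\lambda_1}+\dots+2^{\lambda_l}+\varepsilon,\qquad \lambda_1>\dots>\lambda_l\ge1,\quad \varepsilon\in\{0,1\},$$
and put $h_\alpha(k)=\alpha^{\lambda_1-1}+\dots+\alpha^{\lambda_l-1}$. Empty sums are zero, so $h_\alpha(-1)=h_\alpha(0)=0$. The main theorem of [MR], with the standing assumption $n\ge 2r+1$ of that paper, is the following.

**Theorem A** (Massarenti–Rischter [MR, Theorem 5.4]). *Let $r\ge2$, $n\ge 2r+1$ and $\alpha=\lfloor\frac{n+1}{r+1}\rfloor$. Define $H$ as follows.*

1. *If $n\ge r^2+3r+1$, let $H=\alpha\, h_\alpha(r-1)$.*
2. *If $n< r^2+3r+1$ and $r$ is even, let $H=(\alpha-1)h_\alpha(r-1)+h_\alpha(n-2-\alpha r)$.*
3. *If $n< r^2+3r+1$ and $r$ is odd, let $H=(\alpha-1)h_\alpha(r-2)+h_\alpha(\min\{n-3-\alpha(r-1),\,r-2\})$.*

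*Then $\mathbb G(r,n)$ is not $(h+1)$-defective for any $h\le H$.*

### Previous work

The proof in [MR], also presented in [R], runs to about twenty pages. It computes the higher osculating spaces of $\mathbb G(r,n)$ and shows that certain projections from them are birational. It controls flat limits of spans of osculating spaces by means of Gessel–Viennot binomial determinants. It then degenerates a tangential projection repeatedly and applies a criterion of Chiantini and Ciliberto.

Two shorter methods for proving non-defectivity are known. Both give very good bounds for large parameters, but neither yields all of Theorem A.

* **The monomial method** ([CGG], [BDdG], [AOP, §3]). Tangent spaces at coordinate points are independent exactly when the index sets form a constant weight code of Hamming distance at least $6$. This gives non-defectivity for $h\le\frac{n-r}{3}+1$. With the codes of Graham and Sloane [GS], it gives non-defectivity for $h\le q^{-2}\binom{n+1}{r+1}$, where $q\ge n+1$ is a prime power. For $r=2$, however, the index sets must be disjoint triples. The method then supplies at most $\alpha$ points, whereas Theorem A requires $\alpha+1$ for every $n\ge11$.

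* **The stationarity method.** Blomenhofer and Casarotti [BC, Theorem 1.1], building on work of Ådlandsvik and Nenashev, prove non-defectivity for $h\le\binom{n+1}{r+1}/D-D$. This is asymptotically optimal for fixed $r\ge2$ as $n\to\infty$. It says nothing for small parameters: for example, the bound is negative when $r=2$ and $5\le n\le 50$.

There are also computer-assisted results. Abo, Ottaviani and Peterson [AOP] obtain a bound asymptotic to $n^2/18$ for $r=2$. The defective cases are classified for $h\le 6$ in [AOP] and for $h\le12$ in [B].

### What is new

We deduce Theorem A from the following stronger statement.

**Theorem B.** *Let $0\le r<n$, and put*
$$a=\left\lfloor \frac r2\right\rfloor,\qquad b=\left\lfloor\frac{n-r-1}{2}\right\rfloor .$$
*If $1\le h\le\binom{a+b}{a}$, then $\dim\operatorname{Sec}_h\mathbb G(r,n)=hD-1$. In particular, $\mathbb G(r,n)$ is not $h$-defective.*

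The proof, in Section 2, uses one explicit configuration of points for all $r$ and $n$. It involves no degeneration, induction, code-existence theorem or computer calculation, and it uses none of the results quoted above. Section 3 checks the elementary inequality $H<\binom{a+b}{a}$, which gives Theorem A.

The strategy of applying Terracini's lemma at special points comes from the monomial method. The new ingredient, to our knowledge, is the configuration. We use a coarser grading than the monomial one, allow two tangent spaces to occupy the same graded piece, and separate them in an auxiliary space of dimension at most four.

The contribution is the simplicity and uniformity of the proof. For fixed $r\geq 2$ and large $n$, the bound of [BC] remains better than that of Theorem B.

## 2. Proof of Theorem B

### Tangent spaces

For an $(r+1)$-dimensional subspace $U\subset V$, let
$$T_U=\Big(\bigwedge\nolimits^{r}U\Big)\wedge V\subseteq\bigwedge\nolimits^{r+1}V .$$
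This is the affine tangent space to $\mathbb G(r,n)$ at $U$. Extend a basis $u_0,\dots,u_r$ of $U$ to a basis of $V$ by vectors $w_1,\dots,w_{n-r}$. Then $T_U$ has a basis consisting of $u_0\wedge\dots\wedge u_r$ and the wedges obtained from it by replacing one $u_i$ with one $w_j$. In particular, $\dim T_U=D$.

We recall the easy half of Terracini's lemma [T].

**Lemma.** *If the sum $T_{U_1}+\dots+T_{U_h}$ is direct, then $\dim\operatorname{Sec}_h\mathbb G(r,n)=hD-1$.*

*Proof.* The affine cone over the secant variety is the closure of the image of the polynomial map
$$(V^{r+1})^h\to\bigwedge\nolimits^{r+1}V,\qquad (v_{k,i})\mapsto\sum_{k=1}^h v_{k,0}\wedge\dots\wedge v_{k,r}.$$
By the product rule, its differential at a tuple of bases of $U_1,\dots,U_h$ has image $\sum_k T_{U_k}$, and hence has rank $hD$. The cone therefore has dimension at least $hD$. The parameter count gives the opposite inequality. ∎

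It now suffices to find $\binom{a+b}{a}$ subspaces $U$ such that the sum of the spaces $T_U$ is direct. The Lemma then applies to any $h$ of them.

### The points

Write $r+1=2a+c$ and $n-r=2b+d$, so that $c,d\in\{1,2\}$. Put $p=a+b$ and choose a decomposition
$$V=C\oplus A_1\oplus\dots\oplus A_p,\qquad \dim C=c+d,\qquad \dim A_i=2 .$$
Since $0<c<\dim C$, the space $C$ has infinitely many $c$-dimensional subspaces. Choose **pairwise distinct** $c$-dimensional subspaces $L_S\subset C$, one for each $a$-element subset $S\subseteq\{1,\dots,p\}$. Set
$$U_S=L_S\oplus\bigoplus_{i\in S}A_i,\qquad T_S=T_{U_S}.$$
There are $\binom{a+b}{a}$ subspaces $U_S$, each of dimension $c+2a=r+1$.

### The sum of the $T_S$ is direct

Grade $\bigwedge^{r+1}V$ by the number of factors taken from each $A_i$:
$$\bigwedge\nolimits^{r+1}V=\bigoplus_{\delta\in\{0,1,2\}^p}W_\delta,\qquad
W_\delta=\bigwedge\nolimits^{r+1-|\delta|}C\otimes E_\delta,\qquad
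E_\delta=\bigotimes_{i=1}^p\bigwedge\nolimits^{\delta_i}A_i ,$$
where $|\delta|=\sum_i\delta_i$.

Fix $S$. Take a basis of $V$ made of bases of the $A_i$ and a basis of $C$ extending one of $L_S$. The resulting basis of $T_S$ consists of homogeneous vectors, with the degrees listed below. Here $i\in S$ and $j\notin S$, the $\epsilon_k$ are the unit vectors of $\mathbb Z^p$, and $\mathbf 1_S=\sum_{k\in S}\epsilon_k$.

| Factor removed from | Factor inserted from | Degree $\delta$ |
|---|---|---|
| (none) | (none) | $2\cdot\mathbf 1_S$ |
| $L_S$ | $C$ | $2\cdot\mathbf 1_S$ |
| $A_i$ | $C$ | $2\cdot\mathbf 1_S-\epsilon_i$ |
| $L_S$ | $A_j$ | $2\cdot\mathbf 1_S+\epsilon_j$ |
| $A_i$ | $A_j$ | $2\cdot\mathbf 1_S-\epsilon_i+\epsilon_j$ |

Thus $T_S=\bigoplus_\delta (T_S\cap W_\delta)$, and it is enough to prove directness in each degree separately.

Fix $\delta$, and consider the sets $S$ with $T_S\cap W_\delta\neq0$. If there are any, the table shows that at most two entries of $\delta$ equal $1$, and that every such $S$ satisfies
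$$\{k:\delta_k=2\}\subseteq S\subseteq\{k:\delta_k\ge1\}.\tag{1}$$

If at most one entry of $\delta$ equals $1$, then (1) and the condition $|S|=a$ determine $S$. Only one summand is nonzero, so the sum is direct.

If two entries equal $1$, we are in the last row of the table. Then $S$ contains exactly one of these two indices, so by (1) there are at most two possible sets, $S$ and $S'$. In the last row the factors from $L_S$ are untouched. Hence
$$T_S\cap W_\delta\subseteq\bigwedge\nolimits^{c}L_S\otimes E_\delta,\qquad
T_{S'}\cap W_\delta\subseteq\bigwedge\nolimits^{c}L_{S'}\otimes E_\delta .$$
Since $L_S\ne L_{S'}$, the lines $\bigwedge^cL_S$ and $\bigwedge^cL_{S'}$ in $\bigwedge^cC$ are distinct. The two summands therefore meet only in zero. This proves Theorem B. ∎

## 3. Proof of Theorem A

Now $a\ge1$ and $\alpha\ge2$. By Theorem B it suffices to show that $H<\binom{a+b}{a}$.

For an integer $m\ge 0$, let $g(m)$ be the number obtained by reading the binary digits of $m$ in base $\alpha$. Then
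$$h_\alpha(k)=g\left(\left\lfloor \tfrac{k+1}{2}\right\rfloor\right),\qquad g(0)=0,\qquad g(2^j)=\alpha^j .$$
The function $g$ is strictly increasing, because in every base integers are ordered lexicographically by their digits.

**Step 1: one formula for the three cases.** Put $s=b-(\alpha-1)a$. We claim that
$$H=(\alpha-1)g(a)+g(t)\quad\text{for some integer } t \text{ with } 0\le t\le s \text{ and } t<2a.\tag{2}$$

Let $e=n-1-\alpha r$. The inequalities $\alpha(r+1)\le n+1\le\alpha(r+1)+r$ say that
$$\alpha-2\le e\le\alpha+r-2.$$
Since $2a\le r$, we have
$$s=\left\lfloor\frac{n-r-1-2a(\alpha-1)}{2}\right\rfloor\ge\left\lfloor \frac e2\right\rfloor\ge0 .$$
Note also that $n\ge r^2+3r+1$ is equivalent to $\alpha\ge r+2$.

* In case 1, $H=\alpha g(a)$. Here $e\ge\alpha-2\ge r$, so $s\ge a$. Take $t=a$.
* In case 2, $2a=r$, so $s=\lfloor e/2\rfloor$ and $H=(\alpha-1)g(a)+g(s)$. Here $e\le\alpha+r-2\le 2r-1$, so $s<2a$. Take $t=s$.
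* In case 3, $2a=r-1$, so $s=\lfloor (n-2-\alpha(r-1))/2\rfloor$ and $H=(\alpha-1)g(a)+g(\min\{s,a\})$. Take $t=\min\{s,a\}$.

This proves (2).

**Step 2: the estimate.** If $a=1$, then $t\in\{0,1\}$ and
$$H=\alpha-1+t\le\alpha-1+s=b<\binom{1+b}{1}.$$

If $a\ge2$, then $b\ge(\alpha-1)a\ge2\alpha-2$. Since $a\le2^{a-1}$ and $t<2^a$, the monotonicity of $g$ gives
$$H<(\alpha-1)\alpha^{a-1}+\alpha^a=(2\alpha-1)\,\alpha^{a-1}\le(1+b)\prod_{i=2}^{a}\left(1+\frac bi\right)=\binom{a+b}{a}.$$
This proves Theorem A. ∎

## 4. Remarks

**The other formulations in [MR].** The theorem in the introduction of [MR] asserts that $\mathbb G(r,n)$ is not $h$-defective for $h\le(\alpha-1)g(a)+1$, and for $h\le\alpha g(a)+1$ when $n\ge r^2+3r+1$. Both bounds are at most $H+1$, so they are covered.

The abstract of [MR] gives the asymptotic bound $\left(\frac{n+1}{r+1}\right)^{\lfloor\log_2r\rfloor}$. For $r\ge2$ and $n\ge3r+2$ we have $1+\frac ba\ge\frac{n-2}{r}\ge\frac{n+1}{r+1}$, and therefore
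$$\binom{a+b}{a}\ge\left(\frac{n+1}{r+1}\right)^{\lfloor r/2\rfloor}\ge\left(\frac{n+1}{r+1}\right)^{\lfloor \log_2 r\rfloor}.$$
The largest numbers of points covered by the two theorems compare as follows.

| $(r,n)$ | $(2,11)$ | $(4,29)$ | $(6,55)$ | $(8,89)$ |
|---|---|---|---|---|
| Theorem A: $H+1$ | 5 | 37 | 73 | 1001 |
| Theorem B: $\binom{a+b}{a}$ | 5 | 91 | 2925 | 135751 |

**Case 2 of Theorem A.** The argument in the arXiv version of [MR] uses the inequality $n-2-\alpha r\le r-1$, asserted in its Corollary 3.5. This inequality fails for some pairs in the stated range, such as $(r,n)=(2,10)$ and $(4,28)$. The proof above does not use it, and it establishes case 2 exactly as stated.

**Sharpness in the known defective cases.** The known defective Grassmannians with $r\ge2$ and $n\ge2r+1$ are $\mathbb G(2,6)$, $\mathbb G(3,7)$ and $\mathbb G(2,8)$. They first become defective at $h=3$, $3$ and $4$ respectively (see [AOP], [BDdG]). Theorem B gives non-defectivity up to $h=2$, $2$ and $3$, so it is sharp for all three.
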